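\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bH}{\overline{\mathcal{H}}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\sW}{\mathsf{W}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Jac}{Jac}
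\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\res}{res}

\title[Singular Hitchin fibers and KP equations]{Effectiveness of the Hitchin fibration and KP-type equations over the whole Hitchin base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The vector fields along an arbitrary fiber of the Hitchin fibration are
determined, for all connected reductive groups and all degrees, apart from
$\mathfrak{sl}_2$-factors in genus two, where the answer can be different.
They are spanned by the Hitchin flows and by the rescalings and translations
of the Higgs field. We deduce that the fibration is effective modulo these
symmetries at every point of its base, including the points with non-reduced
spectral curves, and that it remains so when the base curve varies. Up to
rescalings, every vector field on every fiber is a KP-type flow. Over reduced
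cameral curves we embed the Hitchin system, after an \'etale base change and
with its singular fibers, into a quotient of a single Sato Grassmannian. These
results strengthen the generic statements proved by Hodge and Mulase.
\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

This paper extends the relation between Hitchin integrable systems and KP-type
equations from the general fiber of the Hitchin fibration to all of its fibers.
Hodge and Mulase \cite{HM} showed that the Hitchin fibration for $GL_n$ is
\emph{generically} effective once the Higgs field is made traceless and is taken
up to scale. They used this to construct a generically injective rational map
to a quotient of the Sato Grassmannian. In degree $n(g-1)$ they also identified
the Hitchin system birationally with a KP orbit in a relative Grassmannian. They
point out that one would like to treat the whole Hitchin base
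\cite[Remark~5.7]{HM}.

Let $C$ be a smooth projective complex curve of genus $g\ge2$, and $G$ a
connected reductive group that is not a torus. Let $H:\cH\to V^*$ be the Hitchin
map on the moduli space of stable $G$-Higgs bundles of a fixed degree that have
only central automorphisms, and let $\cH_s$ be its scheme-theoretic fiber over
$s$. Rescalings of the simple components of the Higgs field and translations of
its central component generate a group $\Lambda$ acting on $\cH$ and on $V^*$.
Consider the condition
\begin{equation}
\label{eq:star}
g\ge3,\quad\text{or}\quad \Lie G\text{ has no simple factor isomorphic to }
\mathfrak{sl}_2.
\tag{$*$}
\end{equation}
Our results are as follows. The first three assume \eqref{eq:star}.
\begin{enumerate}
\item For \emph{every} $s\in V^*$ we have
$$
H^0(\cH_s,\cT\cH)=V\oplus\Lie\Lambda ,
$$
where $\cT\cH$ is the tangent sheaf and the linear functions $V$ on the base act
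by their Hamiltonian flows (Theorem~\ref{thm:fields}). The fiber may be singular,
reducible or non-reduced.
\item The Hitchin fibration is effective modulo $\Lambda$ at \emph{every} point,
even when $C$ varies. A first-order deformation of $(C,s)$ deforms $\cH_s$
trivially if and only if it is tangent to the orbit $\Lambda\cdot s$
(Theorem~\ref{thm:effective}). Hence a polarized projective Hitchin fiber
determines the curve and the orbit up to finitely many possibilities.
\item Every vector field on $\cH_s$ is a KP-type flow, up to the rescalings that
fix $s$ (Theorem~\ref{thm:allKP}).
\item After an \'etale base change, the part of $\cH$ that lies over reduced
cameral curves embeds into a quotient of one Sato Grassmannian over $\CC$, and
the KP flows with values in the Cartan subalgebra restrict exactly to the Hitchin
flows (Theorem~\ref{thm:embedding}). The map is defined and injective
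everywhere, singular fibers included, and no projectivization is needed.
\item Both restrictions above are needed. Statement (1) fails for $GL_2$ in genus
$2$, although (1)--(3) still hold there for all integral spectral curves
(Proposition~\ref{prop:exception}). Over a non-reduced spectral curve, limits of
the multicomponent KP flows of the nearby spectral curves never span the Hitchin
flows (Proposition~\ref{prop:nogo}).
\end{enumerate}
We do not prove a global Torelli theorem: in (2) we obtain finiteness and not
uniqueness.

A general Hitchin fiber is an Abelian variety, and its deformations can be read
from the spectral curve. A special fiber, such as the nilpotent cone, is in
general far from being the Jacobian of any curve. Our method does not require a
description of it. The symplectic form turns vector fields into $1$-forms, and we
show that the dimension of the space of $1$-forms along \emph{any} fiber of a
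projective family is determined by the first homology of the \emph{smooth}
fibers, provided that the total space is smooth and the fibers are irreducible in
codimension one. This allows us to replace the Hitchin fibration by the universal
cameral curve. There the problem reduces to the multiplication of pluricanonical
forms on $C$, which does not depend on $s$.

The closest earlier results on effectiveness are
\cite[Theorems~3.1 and 4.5]{HM} and the work of Baraglia \cite{Ba}. For Higgs
bundles of fixed determinant in genus $g\ge3$, Baraglia analyzed the
Kodaira--Spencer maps of the non-singular fibers and classified the vector fields
on the whole moduli space. For general $G$, Balduzzi \cite{Bal} computed the
derivative of the period map at non-singular fibers. A vector field along one
singular fiber has no a priori reason to extend to a neighborhood, and we know of
no earlier version of (1) or (2) for singular fibers. The computation of
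Section~\ref{sect:cameral} is modeled on \cite[Section~3]{HM}. The complexes used
in Section~\ref{sect:forms} come from Saito's theory \cite{Sa1,Sa2}, and were
studied for Lagrangian fibrations by Shen and Yin \cite{SY} and by Schnell
\cite{Sc}.

That Hitchin flows can be written as KP-type flows goes back to Li and Mulase
\cite{LM} and to Donagi and Markman \cite[Section~6]{DM}. Ben-Zvi and Frenkel
\cite{BF} constructed such flows for general structure groups, and
Hern\'andez-Serrano, Mu\~noz Porras and Plaza Mart\'in \cite{HMP} gave equations
for Higgs pairs in an infinite Grassmannian, allowing ramification over the marked
point. What is new in (3) is the converse, that a fiber carries no other flows.
What is new in (4) is injectivity at every point of the symplectic moduli space,
with a single Grassmannian as target.

Section~\ref{sect:Hitchin} recalls the Hitchin fibration and proves two
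codimension estimates. Section~\ref{sect:forms} treats $1$-forms along a fiber of
a general family, and Section~\ref{sect:cameral} computes them for cameral curves.
We prove (1) and (2) in Section~\ref{sect:effective}, and turn to the KP equations
in Section~\ref{sect:KP}.

\section{Hitchin fibrations for reductive groups}
\label{sect:Hitchin}

We begin by fixing notation and collecting the known facts that we use. Write
$K=K_C$ and
$$
\fg=\Lie G=\fz\oplus\fg_1\oplus\cdots\oplus\fg_\ell ,
$$
where $\fz$ is the center and the $\fg_k$ are simple. Fix a non-degenerate
invariant symmetric form $(\cdot,\cdot)$ on $\fg$, and a maximal torus $T$ with
Lie algebra $\ft$ and Weyl group $\sW$. Choose homogeneous generators
$P_1,\dots,P_r$ of $\CC[\fg]^G=\CC[\ft]^\sW$, of degrees $d_i$, each depending on
only one summand of $\fg$. A \emph{Higgs bundle} is a $G$-bundle $E$ with a
section $\phi=\phi_0+\phi_1+\cdots+\phi_\ell$ of $\ad E\otimes K$. It is
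\emph{regular} if $\phi$ is a regular element of $\fg$ at every point of $C$. The
Hitchin map is
$$
H(E,\phi)=\big(P_i(\phi)\big)_i\in V^*=H^0(C,\cE),\qquad
\cE=\bigoplus_{i=1}^rK^{d_i},
$$
and we put $N=\dim V^*=(g-1)\dim\fg+\dim\fz\ge3$. The base is a product of factors
indexed by the summands of $\fg$, and we write $s=(s^{(0)},\dots,s^{(\ell)})$
accordingly. The group
$$
\Lambda=H^0(C,\fz\otimes K)\times(\CC^*)^\ell,\qquad
\dim\Lambda=g\dim\fz+\ell,
$$
acts by translating $\phi_0$ and rescaling $\phi_1,\dots,\phi_\ell$. The
\emph{cameral curve} $\widetilde C_s$ is cut out of the total space $\ft_K$ of
$\ft\otimes K$ by the equations $P_i(y)=s_i$.

Fix a degree $d\in\pi_1(G)$. Let $\bH$ be the moduli space of semistable Higgs
bundles of degree $d$, and $\cH\subset\bH$ the open set of stable ones with
automorphism group $Z(G)$. For $G=GL_n$, $\cH$ is the space $\cH_C(n,d)$ of
\cite{HM}. Fibers are always scheme-theoretic. If $\mathcal F$ is a vector bundle
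on $X$ and $Z\subset X$ is a subscheme, then $H^i(Z,\mathcal F)$ means
$H^i(Z,\mathcal F\otimes\cO_Z)$. First-order deformations of $(E,\phi)$ form the
hypercohomology group $\mathbb H^1$ of $\ad E\to\ad E\otimes K$, which is
symplectic by Serre duality. We use the following results.
\begin{enumerate}
\item[(F1)] On the stack of Higgs bundles, $H$ is a flat local complete
intersection morphism, smooth at regular Higgs bundles. The Kodaira--Spencer maps
of a family of nilpotent Higgs bundles over a smooth variety have isotropic
images \cite{BD,Fa,Gi}.
\item[(F2)] The map $H:\bH\to V^*$ is projective, flat and surjective, with fibers
of pure dimension $N$. The variety $\cH$ is smooth and symplectic, and the
components of $H$ Poisson commute. For a general bundle $E$, the cotangent fiber
$H^0(C,\ad E\otimes K)$ is a Lagrangian submanifold of $\cH$ on which $H$ is
finite \cite{BD,dC,Fa,Hi}.
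\item[(F3)] For general $s$, $\bH_s=\cH_s$ is a torsor under an Abelian variety
that is isogenous to the identity component of
$(\Jac(\widetilde C_s)\otimes X_*(T))^\sW$. The isogeny is canonical, so it varies
with $(C,s)$. On tangent spaces it comes from the identification of the
centralizer of $\phi$ in $\ad E$ with the $\sW$-equivariant $\ft$-valued functions
on $\widetilde C_s$ \cite{DG,DP,Fa}.
\item[(F4)] If $\gamma\in\fg[[z]]$ is regular semisimple over $\CC((z))$, then its
affine Springer fiber
$\{a\in G((z))/G[[z]]:\Ad(a^{-1})\gamma\in\fg[[z]]\}$ has a dense set of points at
which $\Ad(a^{-1})\gamma$ is regular modulo $z$. This is
\cite[Proposition~3.10.1]{Ng}, which builds on \cite{KL}. It is stated there in
large characteristic and passes to $\CC$ by spreading out.
\end{enumerate}

\begin{lem}
\label{lem:codim3}
Assume \eqref{eq:star}. Then $\dim(\bH_s\setminus\cH_s)\le N-3$ for every
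$s\in V^*$.
\end{lem}

\begin{proof}
The set $\bH\setminus\cH$ is proper over $V^*$ and invariant under
$\phi\mapsto\lambda\phi$. By semicontinuity we may assume $s=0$. Take a component
of $\bH_0\setminus\cH_0$. There is a smooth variety $S$, \'etale over a dense open
subset of it, that carries a corresponding family of polystable Higgs bundles with
smooth automorphism group scheme. Let $(E,\phi)$ be a member and
$A\supsetneq Z(G)$ its automorphism group, which is reductive. The tangent space of
$S$ at this member injects into $\mathbb H^1$. Its image is fixed by $A$, and is
isotropic by (F1).

If $\dim A>\dim\fz$, let $a\in A$ generate a Zariski dense subgroup of a maximal
torus of $A$. Otherwise let $a$ be any element of $A\setminus Z(G)$. In both cases
the value of $a$ at a point of $C$ is semisimple and not central. Its centralizer
$\fh\subsetneq\fg$ is reductive of maximal rank, and $(\Lie A)^a$ embeds in the
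center $\fz(\fh)$. By Riemann--Roch, the symplectic space $(\mathbb H^1)^a$ has
dimension $(2g-2)\dim\fh+2\dim(\Lie A)^a$. Hence
$\dim S\le(g-1)\dim\fh+\dim\fz(\fh)$, that is,
$$
N-\dim S\ge\sum_{k=1}^\ell\big(2(g-1)\rho_k-c_k\big).
$$
Here $\fh_k=\fh\cap\fg_k$, $c_k=\dim\fz(\fh_k)$, and $\rho_k$ is the number of
positive roots of $\fg_k$ that are not roots of $\fh_k$.

The $k$-th term vanishes if $\fh_k=\fg_k$. Otherwise
$\fh_k^\perp+[\fh_k^\perp,\fh_k^\perp]$ is a non-zero ideal of $\fg_k$, so the
roots outside $\fh_k$ span the root space. Thus $\rho_k\ge r_k\ge c_k$, where
$r_k$ is the rank of $\fg_k$. If $g\ge3$, the term is at least $3r_k$. If $g=2$,
then $r_k\ge2$, and either $c_k<r_k$, or $\fh_k$ is a Cartan subalgebra and
$\rho_k>r_k$. The term is then at least $r_k+1\ge3$.
\end{proof}

The next proof follows Ng\^o's approach to the components of a Hitchin fiber
\cite[Section~4]{Ng}.

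\begin{lem}
\label{lem:integral}
Suppose that all coordinates of $s$ vanish except the coordinate $q_k$ of highest
degree in each simple factor, and that each $q_k$ has a simple zero $v_k$. Then
$\bH_s$ is integral. Under \eqref{eq:star}, $\bH_s$ is integral for all $s$
outside a closed subset of codimension at least $2$.
\end{lem}

\begin{proof}
Let $s$ be as in the first assertion and $D\subset C$ the set of zeros of the
$q_k$. Away from $D$ a Higgs field over $s$ is a cyclic element in each factor,
hence regular semisimple \cite{Ko}. Modifications of a Higgs bundle at a point of
$D$ are parametrized by an affine Springer fiber, so by (F4) the regular Higgs
bundles are dense in the fiber of the stack. By (F1) this fiber is reduced and its
regular locus is smooth. It suffices to show that the regular locus of degree $d$
is connected.

Let $\Sigma$ be a connected component of the part of $\widetilde C_s$ over
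$C\setminus D$. A point $x\in\Sigma$ identifies the centralizer of $\phi$ near its
image with $T$. Regluing by a cocharacter $\nu$ of $T$ then turns a regular Higgs
bundle $E$ into another one, $E(\nu x)$, and changes the degree by the class of
$\nu$. These operations commute and depend algebraically on the points, also when
points collide.

Let $E$ and $E'$ be regular Higgs bundles of degree $d$ over $s$. They are
isomorphic on every formal disc, since $G\times\fg^{\mathrm{reg}}\to
\fg^{\mathrm{reg}}\times_{\fg/\!\!/G}\fg^{\mathrm{reg}}$ is smooth and surjective.
Their isomorphisms over $\CC(C)$ form a torsor under a torus. Such a torsor is
trivial and satisfies weak approximation \cite{CG}. So there is a rational
isomorphism that is regular and invertible along $D$, which means that
$E'\cong E(\sum\nu_ix_i)$ with $x_i\in\Sigma$. The sum $\sum\nu_i$ lies in the
coroot lattice because the degrees agree. After moving the $x_i$ together, we are
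left to connect $E(\nu x)$ with $E$ when $\nu$ is in the coroot lattice of one
factor $\fg_k$.

Let $x$ tend to a point over $v_k$. Modifications of $E$ bounded by $\nu$ form a
projective scheme over $C$, on which holomorphy of $\phi$ is a closed condition.
So $E(\nu x)$ has a limit in the affine Springer fiber of $\phi_k$ at $v_k$, taken
for the simply connected group with Lie algebra $\fg_k$. We check that this fiber
is a single point (cf.\ \cite{KL}), so that the limit is $E$. For a suitable
uniformizer $z$, $\phi_k$ is conjugate over $\CC((z))$ to
$$
\gamma=\sum_ie_{\alpha_i}+z\,e_{-\vartheta},
$$
where the $\alpha_i$ are the simple roots and $\vartheta$ is the highest root. Let
$h$ be the Coxeter number and $\check\rho$ the half sum of the positive coroots.
The action $a(z)\mapsto\Ad(\lambda^{\check\rho})a(\lambda^hz)$ of $\CC^*$
rescales $\gamma$, so it preserves the Springer fiber. Its fixed points in the
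affine Grassmannian are the points $z^{-\mu}$ with $\mu$ in the coroot lattice.
Such a point is in the Springer fiber only if $\mu$ is dominant and
$\vartheta(\mu)\le1$, which forces $\mu=0$. A non-trivial orbit would have two
distinct limits, so there is none. This proves the first assertion.

The set $Z\subset V^*$ of points with non-integral fiber is closed, since $H$ is
proper and flat, and it is invariant under $\phi\mapsto\lambda\phi$. Under
\eqref{eq:star} each $q_k$ is a section of a very ample line bundle, so the
sections without a simple zero have codimension at least $2$. Thus $Z$ meets the
linear subspace with coordinates $(q_1,\dots,q_\ell)$ in codimension at least $2$.
A hypersurface in $Z$ would contain the origin and meet this subspace in
codimension at most $1$.
\end{proof}

\section{One-forms along a singular fiber}
\label{sect:forms}

Throughout this section $f:X\to S$ is a flat projective morphism of smooth
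connected quasi-projective varieties, with connected fibers of dimension $m\ge1$,
and $\dim S=N$. We express $H^0(X_s,\Omega^1_X)$ in terms of the smooth fibers.

We need the following parts of Saito's theory \cite{Sa1,Sa2}, which are summarized
in \cite[Section~2]{Sc}. A polarizable Hodge module on $S$ is canonically a direct
sum of modules with strict support. Those with support $S$ are the intersection
complexes $IC(\LL)$ of polarizable variations of Hodge structure $\LL$ on dense
open subsets. For a Hodge module $\cM$, the graded piece
$\cG^p(\cM)=\mathrm{gr}^F_{-p}\mathrm{DR}(\cM)$ of its de Rham complex is a complex
of coherent sheaves in degrees $\le0$, and
$$
\cG^p(\QQ_S[N])=\Omega_S^p[N-p],\qquad \cG^p(\cM(-j))=\cG^{p-j}(\cM).
$$
The decomposition theorem $f_*\QQ_X[N+m]\cong\bigoplus_i\cM_i[-i]$ induces
\begin{equation}
\label{eq:Saito}
Rf_*\Omega_X^p[N+m-p]\cong\bigoplus_i\cG^p(\cM_i)[-i].
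\end{equation}
Writing $\underline H^j$ for cohomology sheaves, we define two additive functors
with values in coherent sheaves on $S$:
$$
\mathcal Q(\LL)=\underline H^0\cG^{N-1}(IC(\LL)),\qquad
\mathcal K(\LL)=\underline H^0\cG^{N}(IC(\LL)).
$$
They commute with restriction to open subsets of $S$. We write $\mathcal Q(\LL)|_s$
for the fiber at a point $s$.

\begin{prop}
\label{prop:forms}
Let $\LL$ be the variation of Hodge structure on the first homology of the smooth
fibers of $f$, and let $s\in S$ be arbitrary.
\begin{enumerate}
\item There is an injection $\mathcal Q(\LL)|_s\to H^0(X_s,\Omega_X^1)^*$,
equivariant for automorphisms of $X$ over $S$.
\item If the fibers of $f$ are irreducible outside a closed subset of codimension
at least $2$, then
$\dim H^0(X_s,\Omega^1_X)=N+\dim\mathcal Q(\LL)|_s$.
\item Poincar\'e duality on the smooth fibers extends to an isomorphism
$R^{m-1}f_*\omega_X\cong\mathcal K(\LL)$.
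\end{enumerate}
\end{prop}

\begin{proof}
A summand of $\cM_i$ whose strict support has codimension $c$ contributes a
non-zero summand to $H^{m+i+c}(X_t,\QQ)$ at a general point $t$ of its support.
Hence $i+c\le m$. It follows that $\cM_i=0$ for $i>m$, that
$\cM_m=\QQ_S(-m)[N]$, and that
$$
\cM_{m-1}=IC(\LL)(-m)\oplus\mathcal N,
$$
where the summands of $\mathcal N$ have divisors as strict supports. At a general
point $t$ of such a divisor, both $\cM_m$ and $\mathcal N$ contribute to
$H^{2m}(X_t,\QQ)$, so $X_t$ is reducible. Thus $\mathcal N=0$ under the hypothesis
of (2).

Take $p=N+m-1$ in \eqref{eq:Saito} and cohomology in degree $m-1$. Only $\cM_{m-1}$
and $\cM_m$ contribute, and we get a split exact sequence
$$
0\longrightarrow\mathcal Q(\LL)\oplus\underline H^0\cG^{p}(\mathcal N)
\longrightarrow R^mf_*\Omega_X^{N+m-1}\longrightarrow\Omega_S^{N-1}
\longrightarrow0 .
$$
The sequence is canonical, since it comes from truncating the direct image. The
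fiber $X_s$ is Gorenstein with dualizing sheaf isomorphic to $\omega_X|_{X_s}$, and
$\Omega_X^{N+m-1}=\cT X\otimes\omega_X$. Serre duality and base change in top
degree give
$$
H^0(X_s,\Omega_X^1)^*\cong H^m(X_s,\Omega_X^{N+m-1})
=\big(R^mf_*\Omega_X^{N+m-1}\big)\big|_s .
$$
This proves (1) and (2). For $p=N+m$ we obtain in the same way
$R^{m-1}f_*\omega_X=\mathcal K(\LL)\oplus\underline H^0\cG^{p}(\mathcal N)$. The
left side is torsion-free by Koll\'ar's theorem \cite{Kol}, so the second summand
vanishes.
\end{proof}

\section{Deformations of cameral curves}
\label{sect:cameral}

We now compute the $1$-forms along an arbitrary cameral curve. Suppose first that
$\fg$ is simple, so that $2=d_1<d_2\le\cdots\le d_r$, and take
$P_1(y)=\frac12(y,y)$. The universal cameral curve
$$
X=\{(s,y)\in V^*\times\ft_K:\ P_i(y)=s_i\ \text{ for all } i\}
$$
is an affine bundle over $\ft_K$, because $\cE$ is globally generated. In
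particular it is smooth. It is finite and flat over $V^*\times C$, and its fibers
$X_s=\widetilde C_s$ over $V^*$ are connected. Let $\pi:X_s\to C$ be the
projection.

\begin{prop}
\label{prop:cameral}
For every $s\in V^*$ we have
$$
\dim\big(H^0(X_s,\Omega_X^1)\otimes\ft\big)^{\sW}=1,
$$
unless $\fg=\mathfrak{sl}_2$, $g=2$, and $s$ is the square of a holomorphic
$1$-form.
\end{prop}

\begin{proof}
The functor $\Psi(\mathcal F)=(\pi_*\mathcal F\otimes\ft)^\sW$ from equivariant
sheaves on $X_s$ to sheaves on $C$ is exact. For a representation $M$ of $\sW$, the
module $(\CC[\ft]\otimes M)^\sW$ is free over $\CC[\ft]^\sW$, and a homogeneous
basis of degrees $e_j\ge0$ gives an isomorphism
$(\pi_*\cO_{X_s}\otimes M)^\sW\cong\bigoplus_jK^{-e_j}$ for every $s$. When
$M=\ft$, the gradients $\nabla P_i$ form a basis \cite{So}. Therefore
$\Psi(\cO)=\bigoplus_iK^{1-d_i}=\cE^*\otimes K$, which has no sections.

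Put $\mathcal B=\Psi(\Omega^1_{\ft_K}|_{X_s})$. The cotangent sequence of
$\ft_K\to C$ gives
\begin{equation}
\label{eq:B}
0\longrightarrow\bigoplus_iK^{2-d_i}\longrightarrow\mathcal B\longrightarrow
\bigoplus_jK^{-1-e_j}\longrightarrow0,
\end{equation}
where now the $e_j$ are the degrees for $M=\End\ft$. Hence
$H^0(C,\mathcal B)=\CC$. It is spanned by the tautological $\ft$-valued form
$\tau=y\,dz$.

Applying $\Psi$ to the conormal sequence of $X\subset V^*\times\ft_K$, restricted
to $X_s$, we find
$$
0\longrightarrow\cE^*\otimes\cE^*\otimes K\longrightarrow
(V\otimes\cE^*\otimes K)\oplus\mathcal B\longrightarrow
\Psi(\Omega^1_X|_{X_s})\longrightarrow0 .
$$
So we must prove the injectivity of
$$
(\delta_1,\delta_2):H^1(C,\cE^*\otimes\cE^*\otimes K)\longrightarrow
\big(V\otimes H^1(C,\cE^*\otimes K)\big)\oplus H^1(C,\mathcal B).
$$
The Serre dual of $\delta_1$ is the direct sum over $(i,j)$ of the multiplication
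maps
$$
H^0(C,K^{d_i})\otimes H^0(C,K^{d_j})\longrightarrow H^0(C,K^{d_i+d_j}).
$$
By Mumford's theorem \cite[Theorem~6]{Mu}, multiplication is surjective for two
line bundles of degrees at least $2g$ and $2g+1$. This covers every case except
$g=2$, $i=j=1$. We are done if $g\ge3$. If $g=2$, then $\ker\delta_1$ lies in the
summand $H^1(C,K^{-3})$ with $i=j=1$.

Let $g=2$ and $r\ge2$. The composition of $K^{-3}\to\mathcal B$ with the surjection
in \eqref{eq:B} is given by the element $dP_1\otimes\nabla P_1$ of degree $2$ in
$(\CC[\ft]\otimes\End\ft)^\sW$. By Schur's lemma, the only elements of degree $2$
that are combinations of elements of lower degree are the multiples of
$P_1\cdot\mathrm{id}$. Our element takes values of rank one, so it is not such a
multiple, and it belongs to a homogeneous basis. Hence $K^{-3}\to\mathcal B$ is a
split injection, and $\delta_2$ is injective on $H^1(C,K^{-3})$.

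Finally let $g=2$ and $r=1$. Write $X_s$ as $y^2=s(z)$ in $T^*C$. The bundle
$\mathcal B$ has the local basis $y\,dz$, $dy$, and the image of a local generator
of $K^{-3}$ is
$$
y\,d(y^2-s)=2s\,dy-s'y\,dz .
$$
For a holomorphic $1$-form $\eta(z)\,dz$, the substitution $y\,dz\mapsto\eta\,dz$,
$dy\mapsto\eta'dz$ is a well-defined homomorphism $\mathcal B\to K$. So the image
of the dual of $\delta_2$ contains
$$
2s\eta'-s'\eta=-\eta^3(s/\eta^2)'\in H^0(C,K^4).
$$
This differential is anti-invariant under the hyperelliptic involution. If $s$ is
not a square, it is non-zero for every $\eta\ne0$, so we obtain the whole
two-dimensional anti-invariant part of $H^0(C,K^4)$. The invariant part is
$\mathrm{Sym}^4H^0(C,K)$, which is the image of the dual of $\delta_1$.
\end{proof}

We return to a reductive $G$. From now on $\LL$ denotes the variation of Hodge
structure on the first homology of the general fibers $\cH_t$.

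\begin{cor}
\label{cor:Q}
We have $\dim\mathcal Q(\LL)|_s\le\dim\Lambda$ whenever no component $s^{(k)}$ is
an exception in Proposition~\ref{prop:cameral}. In particular this holds for all
$s$ under \eqref{eq:star}.
\end{cor}

\begin{proof}
Let $X^{(k)}\to V^*$ be the universal cameral curve of $\fg_k$, pulled back to the
whole base, and let $\ft_k$ and $\sW_k$ be the Cartan subalgebra and the Weyl group
of $\fg_k$. By (F3),
\begin{equation}
\label{eq:L}
\LL=H_1(C,\QQ)^{\oplus\dim\fz}\oplus\bigoplus_{k=1}^\ell\LL_k,\qquad
(\LL_k)_t=\big(H_1(X_t^{(k)},\QQ)\otimes\ft_{k,\QQ}\big)^{\sW_k}.
\end{equation}
Proposition~\ref{prop:forms}(2) for the constant family $C\times V^*$ shows that
each copy of $H_1(C,\QQ)$ contributes $g$. By Propositions~\ref{prop:forms}(1) and
\ref{prop:cameral}, each $\LL_k$ contributes at most $1$. The additional factors of
the base do not change the count for $X^{(k)}$, because $\Psi(\cO)$ has no
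sections.
\end{proof}

\section{Effectiveness of the Hitchin fibration}
\label{sect:effective}

We are ready to determine the vector fields along a Hitchin fiber. An element
$v\in V$ gives the Hamiltonian vector field of $v\circ H$, and an element of
$\Lie\Lambda$ gives a vector field through the action. Restriction to a fiber
defines a linear map
\begin{equation}
\label{eq:fields}
V\oplus\Lie\Lambda\longrightarrow H^0(\cH_s,\cT\cH).
\end{equation}

\begin{lem}
\label{lem:injective}
The map \eqref{eq:fields} is injective for every $s$.
\end{lem}

\begin{proof}
Let $F=H^0(C,\ad E\otimes K)$ be a general cotangent fiber as in (F2). It is finite
and flat over $V^*$. The vector fields from $\Lie\Lambda$ are tangent to $F$. The
normal bundle of $F$ is $\Omega_F^1$, and the normal component of the Hamiltonian
field of $v$ is $\pm d(v\circ H|_F)$. So it suffices to prove that
$$
V\longrightarrow H^0(F_s,\Omega_F^1)\qquad\text{and}\qquad
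\Lie\Lambda\longrightarrow H^0(F_s,\cT F)
$$
are injective. These are the fibers of two maps of vector bundles on $V^*$, whose
degeneracy loci are closed and invariant under $\phi\mapsto\lambda\phi$. Hence we
may take $s=0$.

The ring $\cO(F_0)$ is a graded Artinian complete intersection over $\CC$, so the
Jacobian determinant of $H|_F$ spans its socle and is non-zero. Therefore no
non-trivial constant combination of the rows of the Jacobian matrix vanishes in
$\cO(F_0)$, and the first map is injective. The coefficients of a vector field from
$\Lie\Lambda$ are constants or linear forms in $\phi_1,\dots,\phi_\ell$. These
survive in $\cO(F_0)$, because the invariants of a simple Lie algebra have degree
at least $2$.
\end{proof}

\begin{thm}[Vector fields along a fiber]
\label{thm:fields}
Assume \eqref{eq:star}. Then \eqref{eq:fields} is an isomorphism for every degree
$d$ and every $s\in V^*$.
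\end{thm}

\begin{proof}
Since $\cT\cH\cong\Omega^1_\cH$, it remains to show that
$\dim H^0(\cH_s,\Omega^1_\cH)\le N+\dim\Lambda$. The map $\cH\to V^*$ need not be
proper, so we first cut it down to a projective family of surfaces.

We use two facts. First, let $Z$ be a projective scheme of pure dimension at least
$2$, and $Z^\circ$ an open subscheme without embedded points whose complement has
codimension at least $2$. Then for every vector bundle $\mathcal F$ on $Z^\circ$,
\begin{equation}
\label{eq:vanishing}
H^0(Z^\circ,\mathcal F(-k))=0\qquad\text{for }k\gg0 .
\end{equation}
Indeed, $\mathcal F$ has a finite filtration whose quotients are torsion-free of
rank one on reduced components of $Z^\circ$. Each quotient embeds in some $\cO(a)$
on its component, and a general point of the component lies on a complete curve
inside it. Second, by a theorem of Benoist \cite{Be}, the hypersurfaces of a given
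degree that fail to cut an irreducible projective variety of dimension $j\ge3$ in
an irreducible set of dimension $j-1$ have codimension at least $j-1\ge2$.

Embed $\bH$ in $\mathbb P^l\times V^*$ and define
$\bH=Y^N\supset Y^{N-1}\supset\cdots\supset Y^2$, where $Y^{j-1}$ is cut out of
$Y^j$ by a general hypersurface in $\mathbb P^l$ of sufficiently large degree
$k_j$. We claim that:
\begin{enumerate}
\item[(a)] $Y^j\cap\cH$ is smooth of dimension $N+j$;
\item[(b)] $Y_s^j$ has pure dimension $j$, and $\dim(Y_s^j\setminus\cH)\le j-3$;
\item[(c)] $Y^j_t$ is irreducible of dimension $j$ for $t$ outside a closed subset
of codimension at least $2$;
\item[(d)] $H^0(\cH_s,\Omega^1_\cH)\to H^0(Y^j_s\cap\cH,\Omega^1_\cH)$ is
injective.
\end{enumerate}
For $j=N$ this follows from Lemmas~\ref{lem:codim3} and \ref{lem:integral}.
Properties (a) and (b) pass from $j$ to $j-1$ by Bertini's theorem. For (c), the
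pairs of a point $t$ and a hypersurface for which the conclusion fails form a
constructible set of codimension at least $2$, by Benoist's theorem. So the same is
true of its fiber over a general hypersurface. For (d), the scheme $Y^j_s\cap\cH$
is a local complete intersection, and \eqref{eq:vanishing} applies to it.

By (b), $Y_s^2\subset\cH$. Hence over a Zariski open neighborhood $U$ of $s$, $Y^2$
restricts to a flat projective family of surfaces
$$
f:Y\longrightarrow U,\qquad Y\subset\cH,
$$
with $Y$ smooth. Its fibers are connected, and irreducible outside codimension $2$.
The conormal bundle of $Y$ in $\cH$ is $\bigoplus_j\cO(-k_j)$. It has no sections
on $Y_s$, even if $Y_s$ is not reduced, because
$$
H^0(Y_s,\cO(-k_j))^*\cong\big(R^2f_*\omega_Y(k_j)\big)\big|_s=0
$$
by the relative Kodaira vanishing theorem. With (d) this gives an injection
$$
H^0(\cH_s,\Omega^1_\cH)\hookrightarrow H^0(Y_s,\Omega^1_Y).
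$$
By the Lefschetz hyperplane theorem, $H_1(Y_t,\QQ)=H_1(\cH_t,\QQ)$ for general $t$.
Proposition~\ref{prop:forms}(2) and Corollary~\ref{cor:Q} now yield
$$
\dim H^0(Y_s,\Omega^1_Y)=N+\dim\mathcal Q(\LL)|_s\le N+\dim\Lambda .
$$
This is the required bound.
\end{proof}

The moduli spaces and the Hitchin map exist for families of curves, and $\cH$ is
smooth over the base of the family. A first-order deformation of the pair $(C,s)$
therefore induces deformations of $\cH_s$ and of $\bH_s$.

\begin{thm}[Effectiveness at every point]
\label{thm:effective}
Assume \eqref{eq:star}, and let $s\in V^*$ be arbitrary. For a first-order
deformation of $(C,s)$ the following are equivalent.
\begin{enumerate}
\item The deformation of $C$ is trivial, and that of $s$ is tangent to
$\Lambda\cdot s$.
\item The induced deformation of $\bH_s$ is trivial.
\item The induced deformation of $\cH_s$ is trivial.
\end{enumerate}
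In particular, for a fixed curve, the kernel of the Kodaira--Spencer map of the
Hitchin fibration at $s$ is $T_s(\Lambda\cdot s)$.
\end{thm}

\begin{proof}
Clearly (1) implies (2), and (2) implies (3). Assume (3), and let
$\xi\in H^1(C,K^{-1})$ be the class of the deformation of $C$.

Suppose first that $\xi=0$, and let $u\in T_sV^*$ be the deformation of $s$. A
trivialization is a map $\cH_s\times\Spec\CC[\epsilon]\to\cH$ that extends the
inclusion and lies over $u$. In other words it is a section of $\cT\cH$ on $\cH_s$
that $dH$ maps to $u$. Since $dH$ kills the Hamiltonian fields,
Theorem~\ref{thm:fields} gives $u\in T_s(\Lambda\cdot s)$.

It remains to prove that $\xi=0$. Let $\kappa\in H^1(\cH,\cT\cH)$ be the class of
the deformation of $\cH$ induced by $\xi$. By (3), the inclusion of $\cH_s$ extends
to a map from its trivial deformation to this deformation of $\cH$. So $\kappa$
restricts to zero in $H^1(\cH_s,\cT\cH)$. Let $\theta$ be the $1$-form on $\cH$
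that pairs a deformation of $E$ with $\phi_1$ by Serre duality, and put
$\psi=\theta(\kappa)\in H^1(\cH,\cO)$. Then
\begin{equation}
\label{eq:psi}
\psi|_{\cH_s}=0 .
\end{equation}

Let $X=X^{(1)}$ be the universal cameral curve of $\fg_1$, and number the
invariants of $\fg_1$ as in Section~\ref{sect:cameral}. For $w\in H^0(C,K^2)$
define a $\ft_1$-valued relative $1$-form $\omega_w$ on $X$ by the equations
$dP_i(y)(\omega_w)=\delta_{i1}w$. The relative dualizing sheaf of $X$ is generated
by $dz/\det(\partial P_i/\partial y_j)$, so by Cramer's rule $\omega_w$ is a global
invariant section of $\omega_{X/V^*}\otimes\ft_1$. The equation for $i=1$ reads
\begin{equation}
\label{eq:tauomega}
(\tau,\omega_w)=\pi^*w .
\end{equation}
Trivialize the canonical bundle of $V^*$, and let $f:Y\to U$ be the family of
surfaces from the previous proof. By Proposition~\ref{prop:forms}(3), applied to
$X$ and to $Y$, $\omega_w$ defines a section of the summand $\mathcal K(\LL_1)$ of
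$\mathcal K(\LL)=R^1f_*\omega_{Y/U}$. Its cup product with $\psi$, followed by the
trace $R^2f_*\omega_{Y/U}\to\cO_U$, is a regular function $c_w$ on $U$. By
\eqref{eq:psi}, $c_w(s)=0$.

We evaluate $c_w$ at a general point $t$. Choose any deformation of $(C,t)$ that
lifts $\xi$. The Kodaira--Spencer class of $\cH_t$ maps to $\kappa|_{\cH_t}$, so
$\psi|_{\cH_t}$ is its contraction with $\theta|_{\cH_t}$. That is,
$\psi|_{\cH_t}$ is the image of $\theta|_{\cH_t}$ under the derivative
$H^{1,0}\to H^{0,1}$ of the period map. By (F3) this derivative can be computed on
the cameral curve, where $\theta|_{\cH_t}$ corresponds to $\tau$ up to a non-zero
constant independent of $t$. Let $\kappa_t\in H^1(X_t,\cT X_t)$ be the
Kodaira--Spencer class of $X_t$. Since the covering $\pi$ deforms with $X_t$, we
have $d\pi(\kappa_t)=\pi^*\xi$. Up to that constant, \eqref{eq:tauomega} gives
$$
c_w(t)=\langle\kappa_t,(\tau,\omega_w)\rangle
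=\langle\kappa_t,\pi^*w\rangle=|\sW_1|\,\langle\xi,w\rangle .
$$
So $c_w$ is constant, and $\langle\xi,w\rangle=0$ for all $w\in H^0(C,K^2)$. Hence
$\xi=0$.
\end{proof}

\begin{cor}
\label{cor:finite}
Assume \eqref{eq:star}. Take a family of curves with injective Kodaira--Spencer
maps over a smooth variety, and a line bundle on the relative moduli space that is
ample over the relative Hitchin base. The points of this base at which the
polarized scheme $\bH_s$ is isomorphic to a given one lie in finitely many
$\Lambda$-orbits.
\end{cor}

\begin{proof}
The scheme of polarized isomorphisms is of finite type, so these points form a
constructible set. Let $Z$ be a smooth irreducible locally closed subset of it. By
generic smoothness, the family of fibers is \'etale locally trivial over a dense
open subset of $Z$. By Theorem~\ref{thm:effective}, $Z$ then lies over a single
curve and is generically tangent to the orbits. The generic rank of the action map
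$\Lambda\times Z\to V^*$ is therefore the dimension of a general orbit meeting $Z$,
so one orbit contains a dense open subset of $Z$. We conclude by Noetherian
induction.
\end{proof}

For the groups $GL_n$ and $SL_n$, condition \eqref{eq:star} excludes only $n=g=2$.

\begin{prop}
\label{prop:exception}
Let $g=2$, and $G=GL_2$ or $SL_2$. Theorems~\ref{thm:fields} and
\ref{thm:effective} hold at every $s$ whose spectral curve is integral. For
$G=GL_2$ and odd $d$, the map \eqref{eq:fields} is not surjective at a general $s$
whose spectral curve is reducible.
\end{prop}

\begin{proof}
The spectral curve is integral exactly when $s^{(1)}\in H^0(C,K^2)$ is not a
square. On this open set Corollary~\ref{cor:Q} applies, and $\bH_s=\cH_s$ because
the Higgs field has no invariant line subbundle. The non-squares without a simple
zero vanish at two Weierstrass points, so they lie on $15$ lines in the
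three-dimensional space $H^0(C,K^2)$. By the first part of
Lemma~\ref{lem:integral} and translation by $\Lambda$, the fibers are integral
outside codimension $2$. These were the only uses of \eqref{eq:star}.

Now let $d$ be odd, so that $\bH=\cH$. In a small ball around a general $s$ with
reducible spectral curve, such points form a smooth hypersurface $b=0$. Over it the
spectral curve consists of two copies of $C$ meeting at two nodes. Stable line
bundles on it have two possible bidegrees, so the fiber is reduced with two
components. Thus the divisor of $b\circ H$ over the ball is a sum $D_1+D_2$. If
$b_1$ is a local equation of $D_1$, the form $b\,db_1/b_1$ is holomorphic, and
modulo $b$ it does not depend on the choice of $b_1$. It defines a section of
$\Omega^1_\cH$ on $\cH_s$ that equals $db$ on one component and $0$ on the other.
The corresponding vector field is killed by $dH$. An element of
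$V\oplus\Lie\Lambda$ killed by $dH$ lies in $V$, since $s^{(1)}\ne0$. But a
non-zero element of $V$ vanishes at no smooth point of $\cH_s$.
\end{proof}

\section{Hitchin flows and the KP equations}
\label{sect:KP}

In this last section we translate the results into the language of the Sato
Grassmannian $Gr_n$. Its points are the subspaces $W\subset\CC((z))^{\oplus n}$
whose projection to $\CC((z))^{\oplus n}/\CC[[z]]^{\oplus n}$ has
finite-dimensional kernel and cokernel. An element $a\in\mathfrak{gl}_n((z))$
defines the vector field
$$
KP(a):W\longmapsto(1+\epsilon a)W .
$$
The diagonal matrices $a$ give the $n$-component KP hierarchy. Quotients by groups
of formal loops are understood as quotient functors, and by an \emph{embedding} we
mean a morphism that is injective on $R$-valued points for $R=\CC$ and
$R=\CC[\epsilon]$.

Fix a faithful representation $G\subset GL_n$ in which $T$ is diagonal, a point
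$p\in C$, and a formal coordinate $z$ at $p$. Given $(E,\phi)$ and a trivialization
of $E$ on the formal disc at $p$, put
$$
W=H^0(C\setminus\{p\},E\times_G\CC^n)\in Gr_n,\qquad
\phi=\Phi\,dz,\quad\Phi\in\fg[[z]] .
$$
On the relative Grassmannian $Gr_n\times\fg[[z]]$ consider the \emph{KP-type flows}
\begin{equation}
\label{eq:KPtype}
KP\Big(\sum_{i=1}^rf_i\,\nabla P_i(\Phi)\Big),\qquad f_i\in\CC((z)),
\end{equation}
which leave $\Phi$ fixed. They commute with the action of $G[[z]]$. For $G=GL_n$
and a diagonal $\Phi$ with distinct entries they are exactly the $n$-component KP
flows. The following lemma is known in various forms \cite{BF,DM,HMP,LM}. We
include the proof to show that it needs no assumption on $s$.

\begin{lem}
\label{lem:KP}
The assignment $(E,\phi)\mapsto(W,\Phi)$ is an embedding of $\cH$ into
$(Gr_n\times\fg[[z]])/G[[z]]$. The flow \eqref{eq:KPtype} is tangent to the image.
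Up to sign it restricts to the Hamiltonian flow of the linear function
$$
s\longmapsto\sum_i\res_p\big(f_i\,s_i\,dz^{1-d_i}\big),
$$
and every element of $V$ is of this form.
\end{lem}

\begin{proof}
The modules $W$ and $R[[z]]^{\oplus n}$ glue to the vector bundle
$E\times_G\CC^n$ with its trivialization. Its reduction to $G$ and the Higgs field
are sections of separated schemes over $C\times\Spec R$, so they are determined by
their restrictions to the formal disc. This proves the first assertion.

The element $a=\sum f_i\nabla P_i(\Phi)$ commutes with $\Phi$. Regluing $E$ by
$1+\epsilon a$ is therefore a deformation of the Higgs bundle, and it induces
\eqref{eq:KPtype}. Its symplectic pairing with a deformation that changes $\Phi$ by
$\dot\Phi$ is, up to sign,
$$
\res_p\,(a,\dot\Phi)\,dz=\sum_i\res_pf_i\,dP_i(\Phi)(\dot\Phi)\,dz .
$$
This is the derivative of the stated function. These functions span $V$, since a
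point of $V^*$ is determined by its Taylor coefficients at $p$.
\end{proof}

The vector fields on the scheme $\cH_s$ are the sections of $\cT\cH$ on $\cH_s$
that are killed by $dH$. The Lie algebra of the stabilizer of $s$ in $\Lambda$ is
spanned by the rescalings of those $\phi_k$, $k\ge1$, with $s^{(k)}=0$. Together
with Theorem~\ref{thm:fields} and Lemma~\ref{lem:KP}, this proves the following.

\begin{thm}[All flows are KP-type flows]
\label{thm:allKP}
Assume \eqref{eq:star}, and let $s\in V^*$ be arbitrary. The KP-type flows
\eqref{eq:KPtype} restrict to an $N$-dimensional space of vector fields on $\cH_s$,
namely the Hitchin flows. The space of all vector fields on $\cH_s$ is the direct
sum of this space and of the rescalings of those $\phi_k$, $k\ge1$, for which
$s^{(k)}=0$. In particular, if $\fg$ is simple, then every vector field on a fiber
other than the nilpotent cone is a KP-type flow.
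\end{thm}

We next remove the factor $\fg[[z]]$, so that the target is a single Grassmannian
with constant flows. Condition \eqref{eq:star} is not needed for this. Put
$$
U_p=\{(s,y)\in V^*\times\ft^{\mathrm{reg}}:\ s_i(p)=P_i(y)\,dz^{d_i}
\text{ for all }i\},\qquad \cH^p=\cH\times_{V^*}U_p .
$$
The variety $U_p$ is an \'etale $\sW$-covering of the open set of all $s$ for which
$\widetilde C_s$ is unramified over $p$. For $GL_n$, $y$ is an ordering of the
points of the spectral curve over $p$. There is no condition away from $p$, and as
$p$ varies these open sets cover the locus of reduced cameral curves.

A point of $\cH^p$ has a trivialization with $\Phi\in\ft[[z]]$ and $\Phi(0)=y$. It
is unique up to $T[[z]]$, and $\Phi$ is determined by $(s,y)$ by Hensel's lemma. We
record $(s,y)$ in the choice of the formal coordinate. Let $c_1,\dots,c_{N+r}$ be
linear coordinates on $V^*\times\ft$, and let $\sigma_{s,y}$ be the substitution
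$$
z\longmapsto z+\sum_{j=1}^{N+r}c_j(s,y)\,z^{j+1}.
$$
It normalizes $T[[z]]$ and preserves $\ft((z))$.

\begin{thm}[Embedding into a single Grassmannian]
\label{thm:embedding}
For every $g\ge2$, every $G$ and every degree $d$, the map
$$
\mu:\cH^p\longrightarrow Gr_n/T[[z]],\qquad
(E,\phi,y)\longmapsto\sigma_{s,y}(W),
$$
is an embedding. The flows $KP(a)$ with $a\in\ft((z))$ are tangent to its image at
every point, and on each fiber of $\cH^p\to U_p$ they restrict to exactly the
Hitchin flows.
\end{thm}

\begin{proof}
Let $R$ be $\CC$ or $\CC[\epsilon]$, and
$A=H^0(C\setminus\{p\},\cO_C)\otimes R$. For an $R$-valued point, $W$ is a
projective $A$-module of rank $n$. If $f\in R((z))$ satisfies $fW\subset W$, then
$f$ is an endomorphism of this module, and its trace $nf$ lies in $A$. Hence
\begin{equation}
\label{eq:stabilizer}
\{f\in R((z)):fW\subset W\}=A .
\end{equation}

Suppose that two points have the same image. After changing one trivialization we
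have $\sigma(W)=\sigma'(W')$, where $\sigma$ and $\sigma'$ are the two
substitutions. By \eqref{eq:stabilizer}, $\sigma^{-1}\sigma'$ preserves $A$. It
also preserves $R[[z]]$, so it comes from an automorphism of $C\times\Spec R$.
Modulo $\epsilon$ this automorphism has finite order and is tangent to the identity
at $p$, so it is the identity. Since $H^0(C,K^{-1})=0$, it is the identity over
$R$. Thus $\sigma=\sigma'$, which gives $(s,y)=(s',y')$, $\Phi=\Phi'$ and $W=W'$.
By Lemma~\ref{lem:KP} the two points coincide.

Since $y$ is regular, the gradients $\nabla P_i(\Phi)$ form a basis of $\ft[[z]]$
over $\CC[[z]]$. For each $(s,y)$, the equation
$\sigma_{s,y}^{-1}(a)=\sum f_i\nabla P_i(\Phi)$ is therefore a bijection between
the elements $a\in\ft((z))$ and the tuples $(f_i)$. As
$$
(1+\epsilon a)\,\sigma_{s,y}(W)=
\sigma_{s,y}\big((1+\epsilon\,\sigma_{s,y}^{-1}(a))W\big),
$$
the assertion on flows follows from Lemma~\ref{lem:KP}.
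\end{proof}

\begin{rem}
For $G=GL_n$ the flows of Theorem~\ref{thm:embedding} form the full $n$-component
KP hierarchy. For $G=Sp_{2m}$ they are the flows $\mathrm{diag}(D,-D)$ of
\cite[Theorem~7.1]{HM}.

Without the substitution $\sigma_{s,y}$ one obtains the construction of
\cite[Theorem~5.5]{HM}, which is not injective on singular fibers, even modulo
$\Lambda$. Let $E$ be the direct image of a general line bundle on a connected
\'etale double covering of $C$, and let $\phi$ be multiplication by an
anti-invariant $1$-form that does not vanish over $p$. Then $W$ does not depend on
the form. For $g\ge3$ this contracts a subvariety of dimension $g-2$ of the
projectivized moduli space.
\end{rem}

Finally we show that the multicomponent KP flows of spectral curves do not suffice
over the non-reduced locus, whatever marked points and coordinates are used. Let
$G=GL_n$, and take as coordinates on the base the coefficients of the
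characteristic polynomial $\chi_t(x)=x^n+t_1x^{n-1}+\cdots+t_n$, whose zero scheme
in $T^*C$ is the spectral curve $C_t$. Tangent vectors to the base are polynomials
$u=u_1x^{n-1}+\cdots+u_n$. If $C_t$ is smooth, the forms
$\omega_u=u\,dz/\chi_t'(x)$ are its holomorphic $1$-forms. For a point of $C_t$
with a formal coordinate $\zeta$, the $j$-th KP flow is the translation of
$\Jac(C_t)$ by the class of $\zeta^{-j}$. Up to sign it is the Hamiltonian flow of
the covector
$$
v_j\in V,\qquad v_j(u)=\res\,\zeta^{-j}\omega_u .
$$

\begin{prop}
\label{prop:nogo}
If $C_s$ is not reduced, there is a hyperplane $V'\subset V$ with the following
property. Let $t$ tend to $s$ through a sequence of points with smooth spectral
curves, and choose a point and a formal coordinate on each $C_t$ so that every
$v_j$, $j\ge1$, converges. Then all the limits lie in $V'$. Hence limits of KP
flows, at any number of marked points, do not span the Hitchin flows on $\cH_s$.
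\end{prop}

\begin{proof}
Write $\chi_s=\chi_1^2\chi_2$, where $\chi_1$ and $\chi_2$ are monic and
$k=\deg\chi_1\ge1$. Choose $0\ne\alpha\in H^0(C,K^k)$. Then
$u_0=\alpha\chi_1\chi_2$ is a non-zero tangent vector that vanishes at every point
of $C_s$. Let $V'$ be its annihilator.

Let $Z\subset V^*\times V$ be the set of pairs $(t,v)$ such that $v$ is a multiple
of evaluation at a point of $C_t$. It is Zariski closed, because the family of
spectral curves is proper and the polynomials $u$ have no common zero. For each $t$
in the sequence, the series $v(\zeta)=\sum_{j\ge1}v_j\zeta^{j-1}$ sends $u$ to
$\omega_u/d\zeta$, so $(t,v(\zeta))$ is a $\CC[[\zeta]]$-valued point of $Z$. The
coefficientwise limit satisfies the same equations, and is a $\CC[[\zeta]]$-valued
point of $Z\cap\{t=s\}$. The function $v\mapsto v(u_0)$ vanishes on this set. Since
$\CC[[\zeta]]$ is reduced, it vanishes on the limit series, and all limits lie in
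$V'$. The last assertion follows from Lemma~\ref{lem:injective}.
\end{proof}

\end{document}
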